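# Similar sublattices of all root lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Heuer and Moody counted the similar sublattices of $A_4$. We treat all irreducible root lattices and all $\mathbb Z^d$. We count exactly the sublattices that are locally isometric to a given rescaling of the lattice. We determine when the Dirichlet series of similar sublattices is an Euler product, and compute it whenever it is. For every integral lattice of rank $d\ge5$ we prove an asymptotic formula for the number of similar sublattices of each individual index. For $d\ge 9$ the exponent in its error term is best possible.

## 1. Introduction

Let $L$ be a positive definite integral lattice of rank $d$. Put
$$V=L\otimes\mathbb Q,\qquad Q(x)=\tfrac12(x,x),\qquad m=\lfloor d/2\rfloor,\qquad \Delta=(-1)^m\det L .$$
Write $L(c)$ for $L$ with its form multiplied by $c$. A similar sublattice of $L$ is isometric to $L(c)$ for a positive integer $c$, and has index $c^{d/2}$. Define
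$$f(c)=\#\{M\subset L: M\cong L(c)\},\qquad D_L(s)=\sum_{c\ge1}f(c)\,c^{-ds/2},$$
$$F_p(c)=\#\{M\subset L_p: M\cong L_p(c)\},\qquad F(c)=\prod_pF_p(c).$$
Thus $F(c)$ counts the sublattices in the genus of $L(c)$, and $f=F$ if $L$ has class number one. By a *root lattice* we mean one of $A_d,D_d,E_6,E_7,E_8,\mathbb Z^d$.

### 1.1 Previous results

The main theorem of [BHM] expresses $D_{A_4}$ as an Euler product. The lattices $\mathbb Z^4$ and $D_4$ are treated in [BM], and planar lattices in [BSZ]. See [BZ] for a survey.

Conway, Rains and Sloane [CRS] gave the necessary condition $V(c)\cong V$. For odd $d$ it says that $c$ is a square. For even $d$ it says that $c$ is a norm from $\mathbb Q(\sqrt\Delta)$. They proved it sufficient for maximal lattices of class number one and for some further families.

For **maximal** lattices, $F$ is known in every rank from Hina–Sugano [HS]. The most complete account is that of Bhowmik–Tsuzuki [BT]. This already determines $f$ for $A_5,A_6,D_5,D_6,D_7,E_6,E_7,E_8$. It does not cover non-maximal lattices, and it does not separate $f$ from $F$ when the class number exceeds one.

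Equidistribution of Hecke points is known in great generality [COU]; for rational orthogonal matrices see [Gu]. Chenevier [Ch] used Arthur parameters to obtain the optimal error term for Kneser $p$-neighbours. Section 5 adapts his strategy.

### 1.2 New results

Fix a prime $p$. Let $\ell$ be the Witt index of $V_p$ and $V_0$ its anisotropic kernel. Put
$$\Lambda_0^{(r)}=\{y\in V_0:Q(y)\in p^r\mathbb Z_p\},\qquad \partial=\dim_{\mathbb F_p}\Lambda_0^{(0)}/\Lambda_0^{(1)},$$
$$P_r=\{\mu\in(\tfrac r2+\mathbb Z)^\ell:\ \tfrac r2\ge\mu_1\ge\dots\ge\mu_\ell\ge0\}.$$
With $x=1/p$, $(x)_n=\prod_{i=1}^n(1-x^i)$ and $\ell_a=\#\{i:\mu_i=a\}$, set
$$N(\mu)=p^{\sum_i(d-2i)\mu_i}\,\frac{(x)_\ell}{\prod_{a\ge0}(x)_{\ell_a}}\prod_{i=\ell_0+1}^{\ell}(1+x^{i-1+\partial}).\tag{1}$$

**Theorem 1.** Let $r=v_p(c)$. If $V_p(c)\not\cong V_p$, then $F_p(c)=0$. Otherwise, in each of the following cases,
$$F_p(c)=\sum_{\mu\in P_r}N(\mu)W(\mu).$$

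**(i)** (Known.) If $L_p$ is maximal subject to $Q(L_p)\subset\mathbb Z_p$, then $W=1$.

**(ii)** Let $L_p=U\perp\mathbb Z_pz_0$, where $U$ is even unimodular and $v_p(Q(z_0))=2b+\tau$ with $b\ge1$ and $\tau\in\{0,1\}$. If $r<2b$ and $c$ is not a square in $\mathbb Q_p$, then $W=0$. Otherwise put
$$h=\min(b,r/2),\qquad a_i=\max(0,\mu_i+h-r/2),\qquad k=\#\{i:a_i>0\}.$$
Then
$$W(\mu)=p^{h(d-1)-\sum a_i}\cdot\begin{cases}1&\tau=1,\\ (1+\eta p^{k-m})/2&\tau=0,\ r\ge2b,\\ (1+\eta p^{k-m})/(1+\eta p^{-m})&\tau=0,\ r<2b.\end{cases}$$
Here $\eta=\pm1$. For odd $d$, $\eta=1$ exactly when $U$ is split. For even $d$, $\eta=-1$ exactly when $V_p$ is split.

**(iii)** Let $p=2$, $L=\mathbb Z^d$, $8\nmid d$ and $r\ge1$. Then $W=3$ if $d\equiv4\pmod 8$, and $W=1$ otherwise.

**(iv)** Let $p=2$, $L=\mathbb Z^d$ or $D_d$, $8\mid d$ and $r\ge1$. Put $k=\#\{i:\mu_i=r/2\}$ and $R_k=2^{d-1-k}+2^{m-1}-1$. Then
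$$W_{\mathbb Z^d}(\mu)=\frac{R_k^2+R_k-R_0}{2R_0},\qquad W_{D_d}(\mu)=R_k-W_{\mathbb Z^d}(\mu).$$

For the lattices in (iii) and (iv), $W=1$ when $r=0$.

These cases cover every root lattice at every prime. Indeed, if $p\mid d+1$, then $A_d\otimes\mathbb Z_p=U\perp\mathbb Z_pz_0$ with $U=A_{d-1}\otimes\mathbb Z_p$ and $Q(z_0)=d(d+1)/2$. All localizations not listed in (ii)–(iv) are maximal. Cases (i) and (ii) also cover every even lattice with cyclic discriminant group.

For root lattices, $(\ell,\partial)=(m,1)$ if $d$ is odd. If $d$ is even, it is $(m,0)$ or $(m-1,2)$ according as $\Delta$ is a square in $\mathbb Q_p$ or not. The exceptions to this rule are:

- $A_d$ with $p\mid d+1$ and $\tau=1$. For even $d$ it is $(m-1,1)$. For odd $d$ it is $(m,0)$ or $(m-1,2)$ according as $U$ is split or not.
- $E_6$ at $p=3$, where it is $(2,1)$.
- $D_d$ and $\mathbb Z^d$ at $p=2$, where $(d-2\ell,\partial)=(0,0),(1,0),(2,1),(3,2),(4,2)$ for $d\equiv0,\pm1,\pm2,\pm3,4\pmod8$ respectively.

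**Theorem 2.** If $f$ is multiplicative, then $L$ has class number one. For a root lattice, $f$ is multiplicative if and only if $d\le8$ and $L\ne A_8$. In that case
$$D_L(s)=\prod_pZ_p(p^{-ds/2}),\qquad Z_p(t)=\sum_{r\ge0}F_p(p^r)t^r .$$

The new cases are $A_7,D_8,\mathbb Z^5,\mathbb Z^6,\mathbb Z^7,\mathbb Z^8$. Closed forms for the exceptional factors appear in Section 4.

For arbitrary $L$, let $F^{\rm spn}(c)$ count the sublattices in the spinor genus of $L(c)$. Put
$$w=\frac{|O(L)|^{-1}}{\sum_{L'}|O(L')|^{-1}},$$
where $L'$ runs over the classes in the spinor genus of $L$. Let $c_0$ be the largest divisor of $c$ prime to $2\det L$. Set
$$\delta_5=\delta_6=\tfrac12,\qquad \delta_8=1,\qquad \delta_d=\tfrac{d-2}4\quad(d=7\text{ or }d\ge9).$$

**Theorem 3.** Let $L$ be any positive definite integral lattice of rank $d\ge5$.

**(a)** For all $c$ and all $\varepsilon>0$,
$$f(c)=w\,F^{\rm spn}(c)+O_{L,\varepsilon}\big(F(c)\,c_0^{-\delta_d+\varepsilon}\big).$$

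**(b)** The error is $o(F(c))$ as $c\to\infty$ through integers with $F(c)\ne0$, even if $c_0$ stays bounded.

**(c)** For every $d\ge9$, statement (a) fails for $L=\mathbb Z^d$ if $\delta_d$ is replaced by a larger number.

Part (b) is a standard mixing argument. The main point is the exponent in (a) and (c). Only (a) uses Arthur's classification.

Every localization of a root lattice of rank at least $5$ has an even unimodular summand of rank at least $2$. Its genus is therefore a single spinor genus [OM, §102], so $F^{\rm spn}=F$. The main term is then explicit by Theorem 1 and the mass formula. The weights $W$ are nonnegative, and inspecting the smallest $\mu\in P_r$ gives the following.

**Corollary.** Let $L$ be a root lattice of rank $d\ge5$. Then $F(c)\neq0$ if and only if

1. $V(c)\cong V$, and
2. in the case $L=A_d$ with $d$ even, $c$ is a square in $\mathbb Q_p$ for each $p$ with $v_p(c)<2\lfloor v_p(d+1)/2\rfloor$.

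Along these $c$ we have $f(c)\sim wF(c)$. In particular, all but finitely many of them are realized by similar sublattices.

## 2. Maximal lattices

This section recalls known material. In Sections 2 and 3 we work over $\mathbb Z_p$, drop the subscript $p$, and assume $V(c)\cong V$.

Call a lattice *$r$-maximal* if it is maximal subject to $Q$ taking values in $p^r\mathbb Z_p$. Fix a $0$-maximal lattice $\Lambda$. By Eichler [Ei, §9], the $r$-maximal lattices $\Lambda'$ are exactly the lattices on $V$ isometric to $\Lambda(c)$. Moreover, for each $\Lambda'$ there are mutually orthogonal hyperbolic pairs $e_i,e_i^*$ such that
$$\Lambda=\sum_i\langle e_i,e_i^*\rangle\perp\Lambda_0^{(0)},\qquad \Lambda'=\sum_i\langle p^{r/2-\mu_i}e_i,\ p^{r/2+\mu_i}e_i^*\rangle\perp\Lambda_0^{(r)}.\tag{2}$$
The *type* $\mu_1\ge\dots\ge\mu_\ell\ge0$ is unique, and $\Lambda'\subset\Lambda$ exactly when $\mu\in P_r$. Theorem 1(i) thus follows from the next lemma, a case of Macdonald's volume formula [Ma].

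**Lemma 4.** There are $N(\mu)$ lattices $\Lambda'$ of type $\mu$.

*Proof.* This is clear for $\mu=0$. Suppose $a=\mu_1>0$. Call a primitive isotropic vector $e\in\Lambda$ *transverse* to $\Lambda'$ if $(e,\Lambda')=p^{r/2-a}\mathbb Z_p$. By (2), this means that $e$ is not orthogonal modulo $p$ to all of $e_1,\dots,e_{\ell_a}$.

The group $O(\Lambda)$ is transitive on primitive isotropic vectors. Hence a random $e$ has a uniformly distributed nonzero singular image in $\Lambda/(p\Lambda+\Lambda_0^{(1)})$. So it is transverse to a given $\Lambda'$ with probability
$$\frac{(p^{\ell_a}-1)p^{2\ell+\partial-\ell_a-1}}{(p^\ell-1)(p^{\ell-1+\partial}+1)}=\frac{1-x^{\ell_a}}{(1-x^\ell)(1+x^{\ell-1+\partial})}.$$

Now fix $e$. If $e$ is transverse to $\Lambda'$, there is an isotropic $e^*\in\Lambda$ with $(e,e^*)=1$ and $p^{r/2-a}e^*\in\Lambda'$. The plane spanned by $e,e^*$ splits both lattices. Thus $\Lambda'$ is determined by $e^*$ and a lattice $\Lambda''\subset e^\perp/e$ of type $(\mu_2,\dots,\mu_\ell)$.

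The possible $e^*$ form a torsor under $\Lambda_1=(\Lambda\cap e^\perp)/\mathbb Z_pe$. Two of them give the same $\Lambda'$ exactly when they differ by an element of $p^{a-r/2}\Lambda''$, which has index $p^{a(d-2)}$ in $\Lambda_1$. Double counting and induction on $\ell$ give (1). ∎

## 3. Non-maximal lattices

### Proof of Theorem 1(ii)

Put $z=p^{-b}z_0$ and $\Lambda=U\perp\mathbb Z_pz$. Since $U$ splits every integral overlattice of $L$, the lattice $\Lambda$ is the unique $0$-maximal lattice containing $L$. So each $M\cong L(c)$ lies in a unique $r$-maximal $\Lambda'$. We count the $M$ according to $\Lambda'$.

**Step 1: the copies of $L$ in $\Lambda$.** Call a hyperplane of $\Lambda/p\Lambda$ *admissible* if it is isometric to $U/pU$ as a quadratic space. Call a surjective functional on $\Lambda$ admissible if the kernel of its reduction modulo $p$ is admissible.

The sublattices of $\Lambda$ isometric to $L$ are exactly the kernels of admissible maps $\psi:\Lambda\to\mathbb Z/p^b$, and they form one $O(\Lambda)$-orbit. Indeed, a lattice of either kind has the form $U'+p^b\Lambda$ with $U'\cong U$; for kernels this is Hensel's lemma. Witt's theorem for unimodular summands [Kn, §4] moves $U$ to $U'$.

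Let $H_k$ be the number of admissible hyperplanes containing $e_1,\dots,e_k$. Then
$$H_k=p^{d-1-k}\quad(\tau=1),\qquad H_k=\tfrac12p^{d-1-k}(1+\eta p^{k-m})\quad(\tau=0).\tag{3}$$
For $\tau=1$, admissible simply means not containing the radical. For $\tau=0$ and $k=0$, (3) is the usual count of nondegenerate hyperplanes of a given type in a finite quadratic space. For $k>0$, the values $\psi(e_1^*),\dots,\psi(e_k^*)$ are arbitrary, and admissibility becomes the corresponding condition on the orthogonal complement of the $k$ hyperbolic planes. So $H_k$ is $p^k$ times the count in dimension $d-2k$, which gives (3).

The same statements apply to $\Lambda'$ with the form $Q/c$. In particular, $\Lambda'$ contains $H_0p^{(b-1)(d-1)}$ copies of $L(c)$.

**Step 2: $M\subset L$ forces $\Lambda'\subset\Lambda$.** Otherwise $\mu_1>r/2$. The image of $M$ in $\Lambda'/p\Lambda'$ is then the hyperplane on which the coefficient of $p^{r/2-\mu_1}e_1$ vanishes. This hyperplane has $p^{r/2+\mu_1}e_1^*$ in its radical, so it is not admissible.

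**Step 3: the number of $M\subset L$ inside a given $\Lambda'\subset\Lambda$.** Let $\varphi:\Lambda\to\mathbb Z_p$ be the $z$-coordinate. Then $\varphi=(\cdot,v)$ with $v=z/(2Q(z))$, and the dual lattice is $\Lambda^*=U\perp\mathbb Z_pv$. Thus $Q(\Lambda^*)\subset Q(v)\mathbb Z_p$.

For primitive $v'\in\Lambda^*$ we have $\det(\Lambda\cap v'^\perp)=(v',v')\det\Lambda$. Even unimodular $\mathbb Z_p$-lattices are classified by rank and determinant. Hence
$$(\cdot,v')\text{ is admissible}\iff Q(v')\in Q(v)\mathbb Z_p^{\times2}.$$

Write $\varphi(\Lambda')=p^j\mathbb Z_p$ and $\varphi'=p^{-j}\varphi|_{\Lambda'}$. A similarity $\Lambda\to\Lambda'$ of multiplier $c$ pulls $\varphi'$ back to $(\cdot,v')$, where $v'\in\Lambda^*$ is primitive and $Q(v')=cp^{-2j}Q(v)$. Therefore $2j\le r$, and $\varphi'$ is admissible exactly when $c\in p^{2j}\mathbb Z_p^{\times2}$.

If $j\ge b$, then $\Lambda'\subset L$ and every $M$ counts. If $j<b$, then $M=\ker\psi$ lies in $L$ exactly when $\psi$ is a unit multiple of $\varphi'$ modulo $p^{b-j}$. There are $p^{j(d-1)}$ such $M$ if $\varphi'$ is admissible, and none otherwise.

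Let $G_h$ be the number of $r$-maximal lattices in $L+p^h\Lambda$. We have shown that
$$F_p(c)=\begin{cases}H_0\,p^{(b-1)(d-1)}G_b& r\ge2b,\\ p^{(r/2)(d-1)}G_{r/2}& r<2b,\ c\text{ a square},\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

**Step 4: computing $G_h$.** By the transitivity in Step 1, we may fix $\Lambda'$ of type $\mu$ and choose the admissible functional $\varphi$ modulo $p^b$ at random. Since $h\le r/2$, equation (2) shows that $\varphi(\Lambda')\equiv0\pmod{p^h}$ exactly when $\varphi(e_i)\equiv0\pmod{p^{a_i}}$ for all $i\le k$. Admissibility depends only on $\varphi$ modulo $p$. Hence
$$G_h=\sum_{\mu\in P_r}N(\mu)\,\frac{H_k}{H_0}\,p^{k-\sum a_i}.$$
Substituting this and (3) into (4) proves (ii). ∎

### Proof of Theorem 1(iii)

Let $I=\mathbb Z_2^d$. Its even sublattice $\Lambda=D_d\otimes\mathbb Z_2$ is maximal. This $\Lambda$ has three integral overlattices of index $2$ if $d\equiv4\pmod8$, and one otherwise. All are isometric to $I$. Thus each $I'\cong I(c)$ determines an $r$-maximal sublattice $\Lambda'$, and each $\Lambda'$ arises three times or once, respectively. For $r=0$ this shows that $I(c)\cong I$, so $F_2(c)=1$.

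Let $r\ge1$. Then $Q(I')\subset2^{r-1}\mathbb Z_2\subset\mathbb Z_2$, so $I'\subset I$ implies $\Lambda'\subset I'\subset\Lambda$. Conversely, suppose $\Lambda'\subset\Lambda$. The hyperbolic part of $\Lambda'$ in (2) splits $I'$, and its complement in $I'$ lies in $\Lambda_0^{(r-1)}\subset\Lambda$. So $I'\subset\Lambda\subset I$. ∎

### Proof of Theorem 1(iv)

Let $D=D_d\otimes\mathbb Z_2$. The three lattices strictly between $D$ and $D^*$ are $I=\mathbb Z_2^d$ and two split even unimodular lattices. Let $\Lambda$ be one of the latter. Then
$$D=\{y\in\Lambda:(y,v)\in2\mathbb Z_2\}$$
for a primitive isotropic $v\in\Lambda$.

The copies of $D$ in $\Lambda$ correspond in this way to the nonzero singular vectors of $\Lambda/2\Lambda$. There are $R_0$ of these, and they form one $O(\Lambda)$-orbit. Exactly $R_k$ of them are orthogonal to a given totally singular $k$-space. Since $\Lambda(c)\cong\Lambda$ for units $c$, the case $r=0$ follows. Assume now that $r\ge1$.

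Each $M\cong D(c)$ lies in exactly two $r$-maximal lattices $\Lambda',\Lambda''$, which we call *adjacent*. The third lattice $I'$ between $M$ and $\Lambda'+\Lambda''$ is isometric to $I(c)$. The map $M\mapsto I'$ is a bijection onto the lattices isometric to $I(c)$.

**Claim.** If $M\subset D$, then $\Lambda'\subset D$ or $\Lambda''\subset D$.

Suppose $\Lambda'\not\subset D$, so that $M=\Lambda'\cap D$. Dualizing gives
$$\Lambda'+\Lambda''=cM^*=\Lambda'+cD^*.$$
Choose $y\in cD^*\setminus\Lambda'$. Then $y\in D$ and $Q(y)\in\frac12c^2\mathbb Z_2\subset c\mathbb Z_2$. On $I'\setminus M$ the form $Q$ has valuation $r-1$. Hence $y\in\Lambda''$, and $\Lambda''=M+\mathbb Z_2y\subset D$. This proves the claim.

As in (iii), $I'\subset I$ is equivalent to $I'\subset D$. By the claim, this holds exactly when both $\Lambda'$ and $\Lambda''$ lie in $D$. Let $Y$ be the number of such unordered adjacent pairs, so that $Y=F_2(c)$ for $\mathbb Z^d$.

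A lattice $\Lambda'\subset\Lambda$ of type $\mu$ maps onto a totally singular $k$-space in $\Lambda/2\Lambda$. By transitivity, $N(\mu)R_k/R_0$ lattices of this type lie in $D$. Each contains $R_0$ copies of $D(c)$. By the claim, $F_2(c)$ for $D_d$ therefore equals
$$\sum_\mu N(\mu)R_k-Y.$$

To find $Y$, count the ordered adjacent pairs with $\Lambda'\subset D$ and $\Lambda''\subset\Lambda$. Write $\Lambda''=M+\mathbb Z_2v'/2$ with $v'\in\Lambda'$ primitive and isotropic. Then $\Lambda''\subset\Lambda$ means that $v'$ lies in the kernel of $\Lambda'/2\Lambda'\to\Lambda/2\Lambda$. By (2), this kernel is the orthogonal complement of a totally singular $k$-space. So there are $\sum N(\mu)R_k^2/R_0$ such pairs.

Of these pairs, $2Y$ have $\Lambda''\subset D$. Each $r$-maximal $\Lambda''\subset\Lambda$ not contained in $D$ occurs exactly once. Indeed, $M$ must be $\Lambda''\cap D$. This is the copy of $D(c)$ defined by the isotropic vector $cv\in c\Lambda\subset\Lambda''$, and its other $r$-maximal overlattice lies in $D$ by the claim. Hence
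$$\sum_\mu N(\mu)\frac{R_k^2}{R_0}=2Y+\sum_\mu N(\mu)\Big(1-\frac{R_k}{R_0}\Big),$$
which gives both formulas. ∎

## 4. Euler products

*Proof of Theorem 2.* Let $c_1,c_2$ be coprime. There are $f(c_1)f(c_2)$ chains $M\subset M_1\subset L$ with $M_1\cong L(c_1)$ and $M\cong L(c_1c_2)$. The lattice $M$ determines $M_1$, which is the only intermediate lattice of its index. So if $f$ is multiplicative, this intermediate lattice is isometric to $L(c_1)$ for every $M\cong L(c_1c_2)$.

Let $L'\subset V$ lie in the genus of $L$, and choose $a\ge1$ with $aL'\subset L$. Weak approximation [OM, §101] gives $g\in O(V)$ with $gL_p=L'_p$ for all $p\mid a$. Choose $b$ prime to $a$ with $b\,gL\subset L'$. The chain $ab\,gL\subset aL'\subset L$ now shows that $L'\cong L$.

The root lattices of class number one are those of rank at most $8$ other than $A_8$; see the classification [LK]. For these, $f=F$. By Theorem 1, $F_p(c)$ depends only on $v_p(c)$ once $V(c)\cong V$.

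It remains to see that the condition $V(c)\cong V$ is multiplicative. This is clear for odd $d$. For even $d$, at most one prime ramifies in $\mathbb Q(\sqrt\Delta)$. By Hilbert reciprocity, the condition then says only that $v_p(c)$ is even at inert primes. ∎

**Recovering $A_4$.** Primitive sublattices correspond to $\mu_1=r/2$. Formula (1) counts them as follows:

- $6\cdot5^{r-1}$ for $p=5$;
- $p^r+p^{r-2}$ for $p\equiv\pm2\pmod5$ and even $r$;
- $(r+1)p^r+2rp^{r-1}+(r-1)p^{r-2}$ for $p\equiv\pm1\pmod 5$.

These are the formulas of [BHM].

**Closed forms.** Let $n_k(r)$ be the sum of $N(\mu)$ over those $\mu\in P_r$ with exactly $k$ entries equal to $r/2$. Lowering these entries by $1$ in (1) gives, for $r\ge1$,
$$n_k(r+2)=p^{k(d-1-k)}\sum_{j\ge k}\frac{(x)_j}{(x)_k(x)_{j-k}}\,n_j(r).$$
For the lattices in Theorem 2, the weight $W$ depends only on $k$ when $r\ge1$. So this triangular recursion gives each $Z_p$ as a rational function.

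For $\mathbb Z^8$ and $D_8$ at odd $p$ we get the known split factor
$$\frac{1+(p^5+2p^4+3p^3+2p^2+2p+1)t+(p^8+2p^7+2p^6+3p^5+2p^4+p^3)t^2+p^8t^3}{(1-t)(1-p^3t)(1-p^5t)(1-p^6t)^2}.$$
At $p=2$ the denominator has the same form, and the numerators are
$$\begin{aligned}\mathbb Z^8:&\quad1-64t+42816t^2-359424t^3+2490368t^4-2097152t^5,\\ D_8:&\quad1+3776t+56384t^2+16384t^3.\end{aligned}$$
For example, $\mathbb Z^8$ has $f(c)=1,\,105,\,2240,\,50921$ for $c=1,2,3,4$. For $A_7$, with $u=t^2$,
$$Z_2=\frac{1+16695u+225856u^2+15777792u^3-14680064u^4}{(1-u)(1-32u)(1-256u)(1-512u)}.$$

## 5. The asymptotic formula

Let $d\ge5$ and $F(c)\ne0$. Call $p$ *good* if $p\nmid2\det L$. Put $q(n)=\lfloor n^2/4\rfloor$.

### 5.1 Reduction to an operator norm

For a genus $\mathcal G$ of lattices on $V$, let $\mathcal M(\mathcal G)$ be the space of functions on its isometry classes. Give it the inner product of the probability measure proportional to $|O(X)|^{-1}$. Let $\mathcal M^0(\mathcal G)$ be the orthogonal complement of the functions that are constant on spinor genera.

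Let $\mathcal G$ be the genus of $L$. Let $\mathcal G'$ be the genus of $L(c)$, realized on $V$. Define $T:\mathcal M(\mathcal G')\to\mathcal M(\mathcal G)$ by letting $T\psi(X)$ be the average of $\psi(M)$ over all $M\subset X$ in $\mathcal G'$.

The adjoint of $T$ averages over overlattices. Both operators are contractions and preserve constancy on spinor genera, so both respect the spaces $\mathcal M^0$. Moreover, $T$ factors, in any order, into operators $T_p$ of the same kind that change lattices only at $p$.

Take for $\psi$ the indicator function of the class of $L(c)$. Its component outside $\mathcal M^0$ is $w$ times the indicator function of its spinor genus. Evaluating $T\psi$ at $L$ gives
$$|f(c)-wF^{\rm spn}(c)|\ll_LF(c)\,\big\|T|_{\mathcal M^0}\big\|.\tag{5}$$

The space $\mathcal M^0(\mathcal G)$ has an orthonormal basis of joint eigenfunctions $\phi$ for the spherical Hecke algebras of $O(V_p)$ at all good $p$. Let $\alpha_1,\dots,\alpha_{2m}$ be the eigenvalues of the Satake parameter of $\phi$ at $p$, and put
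$$\sigma_p(\phi)=\sum_j\big|\log_p|\alpha_j|\big|.$$

### 5.2 A local bound

**Lemma 5.** Let $p$ be good and $r=v_p(c)$. The eigenvalue of $T_pT_p^*$ on $\phi$ is $\lambda^2$, where
$$|\lambda|\le C(1+r)^C\,p^{-r(q(d-1)-\sigma_p(\phi))/4}$$
and $C$ depends only on $d$.

*Proof.* Fix a Witt basis of $L_p$. For a $j$-maximal lattice $M$, define $y_i(M)$ by requiring that $M\cap(\mathbb Q_pe_1+\dots+\mathbb Q_pe_i)$ project onto $p^{j/2-y_i(M)}\mathbb Z_pe_i$. Put $\rho_i=d/2-i$, and for $\nu\in\mathbb C^\ell$ set
$$\Phi_\nu(M)=p^{\langle\rho+\nu,\,y(M)\rangle}.$$
On $0$-maximal lattices, $\Phi_\nu$ is the spherical vector of an unramified principal series. Choose $\nu$ so that it has the same Hecke eigenvalues as $\phi$. The $\alpha_j$ are then the $p^{\pm\nu_i}$, together with $1$ and $-1$ if $\ell=m-1$. Hence $\sigma_p(\phi)=2\sum|\operatorname{Re}\nu_i|$.

By the Iwasawa decomposition, $T_p\Phi_\nu=\lambda(\nu)\Phi_\nu$, where $\lambda(\nu)$ is the average of $\Phi_\nu$ over the $r$-maximal $M\subset L_p$. For $0$-maximal $X$, duality shows that $X\supset M$ is equivalent to $cX\subset M$. Also $\Phi_\nu(cX)=\Phi_\nu(X)$. So $T_p^*\Phi_\nu=\lambda(\nu)\Phi_\nu$ as well, and we may take $\lambda=\lambda(\nu)$.

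Since $cL_p\subset M\subset L_p$, we have $|y_i(M)|\le r/2$. Therefore
$$|\lambda(\nu)|\le p^{r\sigma_p(\phi)/4}\lambda(0),\qquad \lambda(0)=\frac{\sum_{\mu\in P_r}N(\mu)\,\Xi(\mu)}{\sum_{\mu\in P_r}N(\mu)},$$
where $\Xi$ is the Harish-Chandra function of the similitude group.

We use the standard bound $\Xi(\mu)\le C(1+r)^Cp^{-\langle\rho,\mu\rangle}$. It is uniform in $p$, because Macdonald's formula [Ma] writes $p^{\langle\rho,\mu\rangle}\Xi(\mu)$ as a sum of boundedly many Weyl dimensions with bounded coefficients.

By (1), $N(\mu)\asymp_dp^{2\langle\rho,\mu\rangle}$. The maximum of $\langle\rho,\mu\rangle$ on $P_r$ is $\frac r2\sum\rho_i=rq(d-1)/4$, and $|P_r|\le(1+r)^\ell$. After enlarging $C$, we get $\lambda(0)\le C(1+r)^Cp^{-rq(d-1)/4}$. ∎

### 5.3 A global bound

We use the following known results.

**(A) Arthur parameters** ([Ar]; for definite groups, [Ch] and its appendix by Taïbi; see also [Sh]). Given $\phi$, there are integers $d_i\ge1$ and unitary self-dual cuspidal representations $\pi_i$ of $\mathrm{GL}_{n_i}$ over $\mathbb Q$, unramified at good primes, with $\sum n_id_i=2m$ and the following properties. For each $i$, let $j$ run over $\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$.

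- At each good $p$, the Satake eigenvalues of $\phi$ are the $\alpha p^j$, where $\alpha$ runs over the Satake eigenvalues of $\pi_i$.
- As $u$ runs over the eigenvalues of the infinitesimal character of $\pi_i$, the numbers $u+j$ together form the multiset
$$\Omega=\{\pm(\tfrac d2-1),\dots,\pm(\tfrac d2-m)\}.$$

The inputs left open in [Ar] are supplied by the preprints [AGIKMS] and [HD].

**(B) Ramanujan bounds.** One always has $|\log_p|\alpha||<\frac12$ [JS]. If the eigenvalues $u$ of $\pi_i$ are distinct, then $\pi_i$ is regular algebraic up to a twist, and $|\alpha|=1$ [Cl, Ca].

**Lemma 6.** For every eigenfunction $\phi\in\mathcal M^0(\mathcal G)$ and every good $p$,
$$\sigma_p(\phi)\le\max\{q(d-3),\,2q(m)\}=q(d-1)-4\delta_d .$$

*Proof.* The equality is a direct check from the definition of $\delta_d$.

By (A), $\Omega$ is partitioned into *strings* $\{u+j\}_j$, where $\pi_i$ supplies $n_i$ strings of length $d_i$. Call a string *central* if $u=0$. By self-duality, the other strings come in opposite pairs of equal length. Only $0$ can be repeated in $\Omega$, so at most one central string has length at least $2$. Note that $\sum_j|j|=q(d_i)$, that $q(1)=0$, and that $q$ is superadditive.

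Suppose first that each $\pi_i$ has distinct eigenvalues $u$. By (B), $\sigma_p(\phi)$ is the sum of $q(\text{length})$ over all strings. If no central string has length at least $2$, this sum is at most $2q(m)$.

Otherwise there is a central string of length $a=d-1-2k\ge2$, and $\sigma_p(\phi)\le q(a)+2q(k)$. For $k\ge1$ this is at most $q(d-3)$, because
$$q(d-3)-q(a)=(k-1)(a+k-1)\ge k^2-1\ge2q(k).$$

The case $k=0$ cannot occur. In that case some $\pi_i$ is a character of order at most $2$, with $d_i=d-1$. Choose a good prime $p'$ at which this character is trivial and $V$ is split. At $p'$, the function $\phi$ has the same Satake parameter as the constant function. By the maximum principle it is constant on each component of the $p'$-neighbour graph. By strong approximation it is then constant on spinor genera, which contradicts $\phi\in\mathcal M^0$.

Finally, suppose that some $\pi_i$ has a repeated eigenvalue. Then $d$ is even, the repeated eigenvalue is $0$, $d_i=1$, and $n_i=2k$ is even. Every other constituent has distinct nonzero eigenvalues. By (B),
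$$\sigma_p(\phi)\le k+2q(m-k)\le2q(m).$$
The last step uses $q(n)-q(n-1)=\lfloor n/2\rfloor$ and $m\ge3$. ∎

*Proof of Theorem 3(a).* Write $T=T'T''$, where $T'$ is the product of the factors at good primes and has target $\mathcal M(\mathcal G)$. Then $\|T''\|\le1$, and $T'T'^*$ is the product of the Hecke operators $T_pT_p^*$ over $p\mid c_0$. Lemmas 5 and 6 give
$$\big\|T|_{\mathcal M^0}\big\|\le\prod_{p^r\|c_0}C(1+r)^Cp^{-r\delta_d}\ll_{d,\varepsilon}c_0^{-\delta_d+\varepsilon}.$$
Now apply (5). ∎

*Proof of Theorem 3(b).* By (a), and passing to subsequences, we may assume that $v_p(c)\to\infty$ for a fixed $p\mid2\det L$. We may also fix the square class of $c$ in $\mathbb Q_p$. By (5), it suffices to show that the factor $T_p$ with target $\mathcal M(\mathcal G)$ tends to zero on $\mathcal M^0$.

Its source is $\mathcal M(p^k\mathcal G_1)\cong\mathcal M(\mathcal G_1)$, where $\mathcal G_1$ is a fixed genus and $k\to\infty$. Choose $X\in\mathcal G_1$ equal to $L$ away from $p$. Embed $\mathcal M^0(\mathcal G)$ and $\mathcal M^0(\mathcal G_1)$ in $L^2(O(V)\backslash O_V(\mathbb A_f))$. Both lie in the orthogonal complement $\mathcal H$ of the vectors fixed by $\mathrm{Spin}_V(\mathbb A_f)$.

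Since $d\ge5$, the group $\mathrm{Spin}(V_p)$ is isotropic and almost simple, and its image has finite index in $O(V_p)$. By strong approximation it fixes no nonzero vector of $\mathcal H$. By the Howe–Moore theorem [HM], matrix coefficients $\langle g\psi,\phi\rangle$ of $\mathcal H$ vanish at infinity on $O(V_p)$.

Now $\langle T_p\psi,\phi\rangle$ is the average of such a coefficient over the cosets $gO(X_p)$ with $p^kgX_p\subset L_p$. As $k\to\infty$, these finite sets exhaust the infinite set $O(V_p)/O(X_p)$. So the average tends to zero. Both spaces $\mathcal M^0$ are fixed and finite-dimensional, so the operator norm tends to zero. ∎

## 6. Optimality

*Proof of Theorem 3(c).* Let $L=\mathbb Z^d$ with $d\ge9$. Suppose that $f(c)/F(c)-w\ll c^{-\delta}$ for all odd $c$ with $F(c)\neq0$, where $\delta>(d-2)/4$.

Let $p$ run over the primes $p\equiv1\pmod8$. Put $c_p=p$ for even $d$ and $c_p=p^2$ for odd $d$. Define $S_p\phi(X)$ as the average of $\phi(M(1/c_p))$ over the $M\subset X$ in the genus of $L(c_p)$. These Hecke operators on $\mathcal M(\mathcal G)$ are self-adjoint, by the duality used in Lemma 5. They commute with each other and with the neighbour operators at odd primes.

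Take a joint orthonormal eigenbasis of $\mathcal M^0(\mathcal G)$, and write $S_p\phi=\lambda_p(\phi)\phi$. For a finite set $P$ of such primes and $c=\prod_{p\in P}c_p$,
$$\frac{f(c)}{F(c)}-w=w\sum_\phi|\phi(L)|^2\prod_{p\in P}\lambda_p(\phi).\tag{6}$$

**Step 1: if $\phi(L)\ne0$, then $\lambda_p(\phi)\ll c_p^{-\delta}$.** Group together the eigenfunctions whose eigenvalues agree for almost all $p$. Discard finitely many primes, so that the eigenvalues agree at all remaining primes within each group. For each group not containing $\phi$, choose a member $\phi_j$ and a prime $p_j$ with $\lambda_{p_j}(\phi_j)\ne\lambda_{p_j}(\phi)$, taking the $p_j$ distinct. Consider
$$\sum_{\phi'}|\phi'(L)|^2\,\lambda_p(\phi')\prod_j\big(\lambda_{p_j}(\phi')-\lambda_{p_j}(\phi_j)\big).$$
This is a fixed nonzero multiple of $\lambda_p(\phi)$. Expanding the product and using (6) shows that it is $O(c_p^{-\delta})$.

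**Step 2: a cusp form.** Let $r_t(X)$ be the number of $y\in X$ with $(y,y)=t$. On $\mathcal G$, the function $r_1$ attains its maximum at $L$. It is not constant, since $E_8\perp\mathbb Z^{d-8}\in\mathcal G$. So $r_1(L)$ differs from the mean of $r_1$. Hence some basis element $\phi$ satisfies both $\phi(L)\ne0$ and $\beta(1)\ne0$, where $\beta(t)=\langle r_t,\phi\rangle$.

The series $\theta=\sum_t\beta(t)e^{2\pi itz}$ is a linear combination of differences of theta series within one genus. It is therefore a nonzero cusp form of weight $d/2$.

**Step 3: even $d$.** A vector $y\in X\setminus pX$ of norm $pt$ lies in a proportion $1/(1+p^{m-1})$ of the lattices $M$. A vector of $pX$ lies in all of them. So
$$S_pr_t=\frac{r_{pt}+p^{m-1}r_{t/p}}{1+p^{m-1}}.$$
Thus $\theta$ is an eigenform of $T(p)$ with eigenvalue $(1+p^{m-1})\lambda_p(\phi)$. By Step 1, there is a cuspidal newform $g$ of weight $m$ with $a_g(p)\ll p^{m-1-\delta}$.

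**Step 4: odd $d$.** By Witt's theorem,
$$S_pr_1=A\,(r_{p^2}-r_1)+B\,r_1.$$
Here $A$ is the probability that $M$ contains a given vector of norm $p^2$ outside $pX$. Likewise $B$ is the probability that $M$ contains $py$, for a given $y$ of norm $1$.

The primitive isotropic vectors modulo $p^2$ form a single orbit of size $O(p^{2d-2})$. Each $M\ne pX$ contains at least $p^d-p^{d-1}$ of them. So $A\gg p^{2-d}$.

If $M$ has type $(1^k,0^{m-k})$, then $py\in M$ means that $y$ is orthogonal modulo $p$ to $e_1,\dots,e_k$. This has probability $O(p^{-k})$. By (1), this type makes up a proportion $O(p^{-(m-k)^2})$ of all $M$. So $B\ll p^{-m}$.

By Eichler's commutation relation [Ei], $\theta$ is an eigenform of $T(p^2)$ for all odd $p$. By Shimura's correspondence [Shi], its eigenvalues are the coefficients $a_g(p)$ of a cuspidal newform $g$ of weight $2m$. Comparing first coefficients gives $\beta(p^2)=(a_g(p)+O(p^{m-1}))\beta(1)$. Hence
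$$\lambda_p(\phi)=A\big(a_g(p)+O(p^{m-1})\big)+B,$$
and Step 1 yields $a_g(p)\ll p^{2m-1-2\delta}+p^{m-1}$.

**Step 5: contradiction.** In both cases $g$ has some weight $\kappa$, and for some $\varepsilon>0$ we have $a_g(p)\ll p^{(\kappa-1)/2-\varepsilon}$ for all $p\equiv1\pmod8$. On the other hand, as $s\to1^+$,
$$\sum_{p\equiv1\,(8)}|a_g(p)|^2p^{1-\kappa-s}=\frac14\sum_{\chi\bmod8}\log L(s,g\times\bar g\times\chi)+O(1).$$
None of these unitarily normalized Rankin–Selberg $L$-functions vanishes at $s=1$, and the untwisted one has a pole there. So the right side tends to infinity while the left side stays bounded. ∎

**Remark.** Determining the finitely many exceptions in the Corollary for all $A_d$ would be hard. For $A_{156}$ the value $c=12=13^2-157$ satisfies the local conditions. However, $f(12)>0$ holds exactly when a projective plane of order $12$ exists. The argument is essentially Ryser's.

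An incidence matrix of such a plane restricts to a similarity of $A_{156}$ of multiplier $12$. Conversely, such a similarity acts on $A_{156}^*/A_{156}=\mathbb Z/157$ by $\pm13$, say by $13$. Letting it multiply $(1,\dots,1)$ by $13$ extends it to an integer matrix with Gram matrix $12I+J$. Every column has sum $13$ and sum of squares $13$, so all entries are $0$ or $1$. The matrix is therefore an incidence matrix.

## References

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.

[Ar] J. Arthur, *The Endoscopic Classification of Representations*, AMS, 2013.

[BHM] M. Baake, M. Heuer, R. V. Moody, *Similar sublattices of the root lattice $A_4$*, arXiv:math/0702448.

[BM] M. Baake, R. V. Moody, *Similarity submodules and root systems in four dimensions*, Canad. J. Math. 51 (1999).

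[BSZ] M. Baake, R. Scharlau, P. Zeiner, *Similar sublattices of planar lattices*, arXiv:0908.2558.

[BT] G. Bhowmik, M. Tsuzuki, *Counting lattices with local Hecke series*, arXiv:2512.24690.

[BZ] M. Baake, P. Zeiner, *Geometric enumeration problems for lattices and embedded $\mathbb Z$-modules*, arXiv:1709.07317.

[Ca] A. Caraiani, *Local-global compatibility and the action of monodromy on nearby cycles*, Duke Math. J. 161 (2012).

[Ch] G. Chenevier, *Statistics for Kneser $p$-neighbors*, with an appendix by O. Taïbi, Bull. Soc. Math. France 150 (2022); arXiv:2104.06846.

[Cl] L. Clozel, *Purity reigns supreme*, IMRN (2013).

[COU] L. Clozel, H. Oh, E. Ullmo, *Hecke operators and equidistribution of Hecke points*, Invent. Math. 144 (2001).

[CRS] J. H. Conway, E. M. Rains, N. J. A. Sloane, *On the existence of similar sublattices*, Canad. J. Math. 51 (1999).

[Ei] M. Eichler, *Quadratische Formen und orthogonale Gruppen*, Springer, 1952.

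[Gu] A. Guilloux, *Existence et équidistribution des matrices de dénominateur $n$ dans les groupes unitaires et orthogonaux*, arXiv:0709.2603.

[HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[HM] R. Howe, C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979).

[HS] T. Hina, T. Sugano, *On the local Hecke series of some classical groups over $p$-adic fields*, J. Math. Soc. Japan 35 (1983).

[JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I*, Amer. J. Math. 103 (1981).

[Kn] M. Kneser, *Quadratische Formen*, Springer, 2002.

[LK] D. Lorch, M. Kirschmer, *Single-class genera of positive integral lattices*, LMS J. Comput. Math. 16 (2013).

[Ma] I. G. Macdonald, *Spherical Functions on a Group of $p$-adic Type*, Madras, 1971.

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1973.

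[Sh] S. W. Shin, *Weak transfer from classical groups to general linear groups*, Essent. Number Theory 3 (2024).

[Shi] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
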